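\documentclass[11pt]{amsart}
\usepackage{amssymb}
\renewcommand\theenumi{\alph{enumi}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\on}{\operatorname}
\newcommand{\Eul}{\on{Eul}}
\newcommand{\Vol}{\on{Vol}}
\newcommand{\Ind}{\on{Ind}}
\newcommand{\supp}{\on{supp}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\FP}{\operatorname*{f.p.}_{t \to 0}}
\newcommand{\ti}{\tilde}
\newcommand{\ol}{\overline}
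\newcommand{\eps}{\epsilon}

\begin{document}

\title[Localization at a singular critical set]{Localization for the
norm-square of the moment map when the critical set is singular}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

This paper gives an explicit localization formula for the norm-square
of the moment map with no hypothesis on the critical set.  The main
Theorem \ref{main} applies to any compact connected group $K$ and any
Hamiltonian $K$-manifold with proper moment map.  It writes the twisted
Duistermaat-Heckman distributions as a sum of integrals, one for each
infinitesimal orbit-type stratum in the quotient of the critical set.
Each integrand is the given class divided by the Euler class of the
symplectic normal bundle of the stratum.  That Euler class usually has
no preferred inverse.  We invert the equivariant Chern polynomial
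instead, and take the finite part as its variable tends to zero.  The
strata and their normal bundles are compactified by Kirwan's blow-ups.

Localization for the norm-square was proposed by Witten \cite{wi} and
established by Paradan \cite{pa1}, \cite{pa2} and Woodward \cite{wo}.
Jeffrey and Kirwan \cite{jk} proved a related residue formula, and
there are extensions to other polarizations by Harada and Karshon
\cite{hk} and to loop groups by Loizides \cite{lo}.  In \cite[Theorem
5.1]{wo} the contribution of a critical value is characterized as an
extension of a germ of a distribution.  It is evaluated as an integral
over the quotient of the critical set in \cite[Theorem 6.1]{wo} when
that set is non-degenerate, and a formula for the other cases is left
open there.  For a singular zero level, Paradan \cite[Theorem
5.1]{pa2} uses quotients at nearby values of the moment map.  Jeffrey,
Kiem, Kirwan and Woolf \cite[Section 9]{jkkw} use residues at the fixed
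points of a maximal torus, and leave open whether the answer can be
read in terms of intersection pairings.  Ramacher \cite{ra} found the
leading term for cotangent bundles.  Complete formulas on the strata of
the singular quotient were obtained for $K = U(1)$ by Delarue and
Ramacher \cite{dr} and by Delarue, Ioos and Ramacher \cite{dir}, who
mention general compact groups as future work.  We know of no earlier
formula of this kind for a group of higher dimension.

The new step is Theorem \ref{blowup}, which computes the change in the
contribution of the zero level under one blow-up.  The blow-ups are
those of Kirwan \cite{ki2}, in the symplectic form given by Meinrenken
and Sjamaar \cite{ms} using Lerman's cuts \cite{le}.  Additivity under
cutting was exploited by Meinrenken \cite{me}, and damping a
non-compact integral by a proper moment map goes back to Prato and Wu
\cite{pw}.  The reduction from a general critical value to the zero
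level follows \cite{pa2} and \cite{wo}; we include a proof in the form
that we need.

The sixth section deduces the full asymptotic expansion of Witten's
integral at a singular value, and the seventh contains examples.  An
appendix shows that each term in the formula is an invariant of the
Hamiltonian action.  Our results do not contain everything that is
known for circles: we treat closed forms rather than the arbitrary
amplitudes of \cite{dr}, we use blow-ups to define the integrands,
which \cite{dir} avoids, and we do not derive a Riemann-Roch formula.

\section{Equivariant forms and Euler classes}
\label{forms}

Let $K$ be a compact Lie group.  We fix an invariant inner product on
its Lie algebra $\fk$.  This identifies $\fk^*$ with $\fk$ and
normalizes all Lebesgue measures and volumes of homogeneous spaces.
The Fourier transform of a Schwartz function $h$ on $\fk^*$ is
$$ \hat h(X) = \int_{\fk^*} h(\lambda) e^{-2\pi i (\lambda,X)} \, d\lambda .$$
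If $\varphi(t) = \sum_{j=0}^J c_j t^{-j} + o(1)$ as $t \to 0$ through
positive values, then the {\em finite part} of $\varphi$ is $\FP
\varphi(t) := c_0$.

For a $K$-manifold $M$ let $X_M$ be the vector field with flow
$\exp(tX)$, and $\Omega_K(M)$ the Cartan model \cite{gs2} with
differential
$$ (d_K \eta)(X) = (d + 2\pi i \, \iota(X_M)) \, \eta(X) .$$
Linear functions of $X$ have degree two.  We also use equivariant forms
whose coefficients are smooth or Schwartz functions of $X$.  If the
action is locally free, choose a connection $\theta$, so that
$\theta(X_M) = X$, and let $\Omega = (d\theta)_{\hor}$ be its
curvature.  The {\em Cartan map}
$$ \kappa(\gamma) = \gamma \left( \tfrac{i}{2\pi} \Omega \right)_{\hor} $$
is a chain map to forms on $M/K$, independent of $\theta$ up to
homotopy.  For smooth coefficients it is defined by Taylor expansion at
$X = 0$.

Let $H \subset K$ be a closed connected subgroup with Lie algebra
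$\fh$.  A point $x$ has {\em type} $\fh$ if its infinitesimal
stabilizer $\fk_x$ is conjugate to $\fh$.  Let $C$ be a compact
$K$-manifold all of whose points have type $\fh$.  Let $R$ be the
normalizer of $H$ and $\fh \oplus \fq$ the orthogonal splitting of its
Lie algebra.  Then $C = K \times_R C^H$, the group $R/H$ acts locally
freely on $C^H$, and the quotient $C/K$ is an orbifold, which we
suppose oriented.  If $\gamma$ is a closed equivariant form on $C$ with
Schwartz coefficients then
$$ \gamma_H(X'') = \int_{\fh} \gamma(X' + X'') |_{C^H} \, dX', \qquad X'' \in \fq $$
is a closed $R/H$-equivariant form on $C^H$.  Define
\begin{equation} \label{stack}
\int_{[C/K]} \gamma := \Vol(K/H) \int_{C/K} \kappa(\gamma_H) ,
\end{equation}
where the orbit of $x \in C^H$ is counted with weight $1/\#(K_x/H)$.
This vanishes on exact forms.  We extend the notation additively to
disjoint unions of manifolds of different types.

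Let $N$ be an equivariant Hermitian vector bundle with invariant
unitary connection $\nabla$ and curvature $F$.  Hermitian products are
antilinear in the first entry.  On the total space let $v$ be the
tautological section, and define skew-Hermitian endomorphisms $A(X)$ by
$(\nabla v)(X_N) = A(X) v$.  For $X \in \fk_x$, $A(X)$ is the action of
$X$ on the fiber at $x$.  The {\em equivariant Chern polynomial} is
$$ \Eul_t(N)(X) := \det \left( t + \tfrac{i}{2\pi} F - A(X) \right) .$$
At $t = 0$ this is the Euler form.  For $t > 0$ it is invertible, and
the inverse and its derivatives have polynomial growth in $X$.  By the
usual transgression, changing the connection changes the inverse by an
exact form of the same kind.  Set
$$ r = \pi |v|^2, \qquad \beta_N = \tfrac12 \on{Im} \langle v, \nabla v \rangle .$$
Then
$$ d_K \beta_N - tr = \tfrac12 \on{Im} \langle \nabla v, \nabla v \rangle
- \pi \left\langle v, \left( t + \tfrac{i}{2\pi} F - A(X) \right) v \right\rangle ,$$
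so Gaussian integration over the fibers gives
\begin{equation} \label{gauss}
\int_{\mathrm{fiber}} e^{d_K \beta_N - tr} = \Eul_t(N)^{-1}, \qquad t > 0 .
\end{equation}

\section{Hamiltonian $K$-manifolds}

\subsection{Duistermaat-Heckman distributions}

A {\em possibly degenerate Hamiltonian $K$-manifold} is an oriented
$K$-manifold $M$ of dimension $2n$ with a closed equivariant two-form
$$ \omega_K(X) = \omega + 2\pi i (\Phi,X) ,$$
where $\omega$ and the moment map $\Phi : M \to \fk^*$ are real.
Closedness means that $d\omega = 0$ and $\iota(X_M) \omega = -
d(\Phi,X)$.  Without the qualification, $\omega$ is symplectic and
defines the orientation.

For $\eta = \sum_I \eta_I X^I \in \Omega_K(M)$ and $h \in
C_0^\infty(\fk^*)$ we have
$$ \int_{\fk} e^{\omega_K} \eta \, \hat h \, dX = \sum_I (2\pi i)^{-|I|}
(\partial^I h)(\Phi) \, e^\omega \eta_I .$$
This form is supported in $\Phi^{-1}(\supp h)$.  For an invariant open
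set $D \subset M$ define
$$ (\mu_D(\omega_K,\eta), h) := \int_D \int_{\fk} e^{\omega_K} \eta \, \hat h \, dX ,$$
provided that $\ol{D} \cap \Phi^{-1}(\supp h)$ is compact.  If $\Phi$
is proper and $\eta$ is closed then $\mu_{M,K}(\eta) :=
\mu_M(\omega_K,\eta)$ is the {\em twisted Duistermaat-Heckman
distribution}.  It is invariant, hence determined by its values on
invariant $h$, and $\mu_{M,K}(1)$ is the push-forward of Liouville
measure.  Forms of odd degree give zero.  If $\eta$ has degree $2k$,
counting degrees shows that
\begin{equation} \label{scale}
(\mu_D(c \, \omega_K,\eta), h) = c^{n-k} (\mu_D(\omega_K,\eta), h(c \, \cdot)), \qquad c > 0 .
\end{equation}

\begin{lemma} \label{stokes}
Let $D$ be relatively compact and $\eta$ closed.  Let $\alpha_u$, $u
\in [0,1]$ be a smooth family of invariant one-forms, and $\Phi_u$ the
moment map of $\omega_K + d_K \alpha_u$.  If $\supp h$ meets none of
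the sets $\Phi_u(\partial D)$, then $(\mu_D(\omega_K + d_K
\alpha_u,\eta),h)$ is independent of $u$, and is zero if $\eta$ is
exact near $\ol{D}$.
\end{lemma}

\begin{proof}
Differentiating in $u$ replaces $\eta$ by $d_K(\dot\alpha_u \eta)$, so
it suffices to prove the second claim.  If $\eta = d_K \gamma$, the top
degree part of the integrand is the differential of a form that
vanishes near $\partial D$.
\end{proof}

A distribution $\mu$ on $\fk^*$ has {\em weight} $w$ if $(\mu,h(c \,
\cdot)) = c^w (\mu,h)$ for all $c > 0$.  We call $\mu$ {\em conical} if
it is a finite sum of distributions having weights.  Conical
distributions are tempered \cite[Theorem 7.1.18]{ho}.  Taking $c$ large
shows that the germ at $0$ of a conical distribution determines its
component of each weight.

\subsection{Induction}

Let $K$ be connected, $\xi \in \fk$, $L = K_\xi$, and $\fk = \fl \oplus
\fp$ the orthogonal splitting.  Define an $\fl$-valued two-form on
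$\fp$ by $\Omega_\fp(X,X') = -[X,X']_{\fl}$, and orient $\fp$ by the
Kirillov-Kostant-Souriau form $(\xi,\Omega_\fp)$.  For $\lambda \in
\fl^*$ let $\Vol_L^K(\lambda)$ be $\Vol(K/L)$ times the coefficient of
the volume form of $\fp$ in $\exp(\lambda,\Omega_\fp)$.  This is an
invariant polynomial on $\fl^*$, whose value at $\xi$ is the symplectic
volume of $K \xi$.  For an invariant function $h$ on $\fk^*$ put
$$ h_\xi := \Vol_L^K \cdot \, h |_{\fl^*} .$$

If $S$ is an $L$-manifold, restriction $\Omega_K(K \times_L S) \to
\Omega_L(S)$ is a quasi-isomorphism.  The Cartan map for the
$L$-action on $K \times S$ gives a right inverse $\Ind$, which is a
homomorphism of differential algebras.  Along $S$, where the tangent
space is $\fp \oplus TS$, it is
$$ (\Ind \gamma)(X) = \gamma(X_\fl + \Omega_\fp / 2\pi i) .$$
The following is a version of \cite[3.13]{pa2}.

\begin{lemma} \label{ind}
For $D \subset S$ invariant, open and relatively compact, and $h$
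invariant,
$ (\mu_{K \times_L D}(\Ind \omega_L, \Ind \eta), h) = (\mu_D(\omega_L,\eta), h_\xi)$.
\end{lemma}

\begin{proof}
Let $\gamma = e^{\omega_L} \eta$.  The form $\int_\fk \Ind(\gamma) \hat
h \, dX$ is $K$-invariant.  Its integral is therefore $\Vol(K/L)$ times
the integral over $D$ of the coefficient in it of the volume form of
$\fp$.  Integrating over $X_\fp$ replaces $\hat h$ by the Fourier
transform of $h|_{\fl^*}$.  The substitution $X_\fl \mapsto X_\fl -
\Omega_\fp/2\pi i$, which is an integration by parts, then removes
$\Omega_\fp$ from $\gamma$ and multiplies $h|_{\fl^*}$ by
$\exp(\lambda,\Omega_\fp)$.
\end{proof}

\subsection{Local normal form}
\label{model}

Let $C$ be a compact $K$-manifold of type $\fh$ with $C/K$ oriented and
even-dimensional, and $N \to C$ an equivariant Hermitian bundle.  The
spaces $\fm_x = \fk_x^\perp$ form a vector bundle $\fm \to C$.  A
connection for the action of $R/H$ on $C^H$ extends to an invariant
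$\fm$-valued one-form $\theta$ on $C$ such that $\theta(X_C)$ is the
$\fm$-component of $X$.  Along $C^H$ the kernel of $\theta$ is the
horizontal space of that connection.  Choose $\nabla$ on $N$ so that
$A(X) = 0$ at $x$ for $X \in \fm_x$; any invariant unitary connection
has this property after subtracting $A(\theta)$.  The {\em model} is
the total space $p : Y = \fm \oplus N \to C$, with points $(x,\zeta,v)$
and one-form
$$ \beta = (\zeta,\theta) + \beta_N .$$
The moment map of $d_K \beta$ is the orthogonal sum
\begin{equation} \label{modelmom}
\Phi_Y = \zeta + \phi_N(v), \qquad \phi_N(v) \in \fk_x, \qquad
(\phi_N(v),X) = \tfrac12 \on{Im} \langle v, Xv \rangle \ \text{ for } X \in \fk_x .
\end{equation}
We orient $Y$ by the orientations of $C/K$ and $N$ and the top power of
$(d\zeta,\theta)$.  Scalar multiplication on $N$ is a circle action
which commutes with $K$, preserves $\beta$, and has moment map $r$.

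Now let $U$ be a Hamiltonian $K$-manifold with compact zero level $Z =
\Phi^{-1}(0)$, and let $Z_\fh \subset Z$ be the set of points of type
$\fh$.  The local normal form of Marle and Guillemin-Sternberg has the
following consequences, see \cite{sl}, \cite[Section 3]{ms}.  Finitely
many types occur.  Each $Z_\fh$ is a submanifold, with components of
possibly different dimensions, and the kernel of $\omega$ on it is the
tangent space to the orbits.  Thus $Z_\fh/K$ is a symplectic orbifold.
The {\em symplectic normal bundle} $N_\fh$ is the quotient of
$(TZ_\fh)^\omega$ by this kernel, and $\fk_x$ fixes no non-zero vector
in its fiber at $x$.  If $\dim \fh$ is maximal then $Z_\fh$ is compact.

The equivariant constant rank embedding theorem \cite{ma},
\cite[Theorem 2.2]{sl} says that the germ of a symplectic $K$-manifold
along a compact invariant submanifold of constant rank is determined by
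the restricted form and the symplectic normal bundle.  Let $C = Z_\fh$
be compact, $\omega_C = \omega|_C$, and $N = N_\fh$ with an invariant
compatible complex structure.  Along $C$ the form $p^* \omega_C +
d\beta$ is non-degenerate with symplectic normal bundle $N$, and
$\Phi_Y = 0$.  Hence:

\begin{theorem} \label{normal}
A neighborhood of $C$ in $(U,\omega_K)$ is isomorphic to a neighborhood
of $C$ in $(Y, p^* \omega_C + d_K \beta)$, by a map inducing the
identity on $C$ and $N$.
\end{theorem}

\section{The Kirwan desingularization}
\label{kirwan}

\subsection{Blowing up the deepest strata}
\label{cut}

Let $U$ and $Z$ be as above, and let $C$ be the union of the strata
$Z_\fh$ with $\dim \fh$ maximal.  Use Theorem \ref{normal} to identify a
neighborhood of
$$ B = \{ |\zeta| \le \delta, \ r \le \delta \} \subset Y $$
with an open subset of $U$, for some $\delta > 0$.  Let $D$ be a
relatively compact invariant neighborhood of $Z \cup B$, and choose
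$\rho > 0$ less than $\delta$ and $\min_{\partial D} |\Phi|$.  Replace
$U$ by $D \cap \{ |\Phi| < \rho \}$.  Then $\Phi$ is a proper map to the
ball of radius $\rho$.  Since $|\zeta| \le |\Phi_Y|$, we have $B \cap U
= \{ r \le \delta, \ |\Phi_Y| < \rho \}$.

Fix $a \in (0,\delta)$.  The {\em blow-up} $\ti U$ is the symplectic cut
\cite{le} obtained by deleting $\{ r < a \}$ from $U$ and collapsing the
circle orbits in $\{ r = a \}$ to form a submanifold $E$ of codimension
two.  It is a Hamiltonian $K$-manifold with compact zero level $\ti Z$,
and $\ti U - E$ is the open subset $U - \{ r \le a \}$ of $U$.
Components of $C$ on which $N = 0$ are simply deleted, together with
their neighborhoods.

Choose a diffeomorphism $\chi : [a,\delta] \to [0,\delta]$ with $\chi(r)
\le r$, equal to $r - a$ near $a$ and to $r$ near $\delta$.  The {\em
blow-down} $\psi : \ti U \to U$ is the identity outside $B$ and
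$$ \psi(x,\zeta,v) = \left( x, \zeta, \sqrt{\chi(r)/r} \ v \right) $$
on $B$.  It is equivariant.  It is also smooth, since near $E$ the cut
is a disk bundle in the tautological line bundle over $E$, on which
$\psi$ is the tautological map to $Y$.

\begin{lemma} \label{strata}
$\psi(\ti Z) \subset Z$, and the types of the points of $C$ do not occur
in $\ti Z$.  For any other type $\fh$, the intersection $\ti Z_\fh \cap
E$ has codimension two in $\ti Z_\fh$, and $\psi$ maps its complement
diffeomorphically onto $Z_\fh$.  This map preserves the orientation of
the quotient and the isomorphism class of the symplectic normal bundle.
\end{lemma}

\begin{proof}
By \eqref{modelmom}, $Z \cap B$ is the cone $\{ \zeta = 0, \phi_N(v) = 0
\}$.  The infinitesimal stabilizer of $(x,0,v)$ is the annihilator of
$v$ in $\fk_x$, a proper subalgebra if $v \neq 0$.  Suppose that $X \in
\fk_x$ fixes the image in $E$ of a point $(x,0,v) \in Z$.  Then $Xv =
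icv$ for some real $c$, and $0 = (\phi_N(v),X) = c|v|^2/2$.  So $Xv =
0$, and the whole disk through this point of $E$ lies in one stratum of
$\ti Z$.  This proves all but the last claim.  On $\ti U - E$, the map
$\psi$ is isotopic to the symplectic inclusion through radial maps, and
these preserve $Z$ and its strata.
\end{proof}

\subsection{Compactified strata}
\label{compact}

Each blow-up lowers the maximal dimension of a stabilizer in the zero
level, so after finitely many the zero level is empty.  Every type
$\fh$ that occurs in $Z$ is part of the center at exactly one stage.
From now on $\ti Z_\fh$ denotes the stratum of type $\fh$ at that
stage, $\ti N_\fh$ its symplectic normal bundle, and
$$ \psi : \ti Z_\fh \to Z $$
the composition of the preceding blow-downs.  The quotient $\ti
Z_\fh/K$ is a compact oriented orbifold.  By Lemma \ref{strata}, $\psi$
identifies an open subset of full measure in $\ti Z_\fh$ with $Z_\fh$,
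and over it $\ti N_\fh \cong N_\fh$.  Since $\Phi \circ \psi = 0$, the
form $\psi^* \omega_K = \psi^* \omega$ is basic; it extends the reduced
symplectic form of $Z_\fh/K$.

\subsection{The critical set}
\label{crit}

Let $K$ be connected and $M$ a Hamiltonian $K$-manifold with proper
moment map.  For an equivariant map $\Psi : M \to \fk$ let $\Psi_M$ be
the vector field whose value at $m$ is $\Psi(m)_M(m)$.  The critical set
of $|\Phi|^2$ is the zero set of $\Phi_M$.  It is the disjoint union of
the sets $K C_\xi$, where $\xi$ runs over a closed Weyl chamber and
$$ C_\xi = \Phi^{-1}(\xi) \cap M^\xi ,$$
$M^\xi$ being the zero set of $\xi_M$.  The set $\Xi(M)$ of $\xi$ for
which $C_\xi$ is non-empty has finite intersection with any bounded
set \cite{ki1}, \cite[Section 4]{wo}.

Fix $\xi \in \Xi(M)$ and let $L = K_\xi$.  The inverse image $S_\xi$
under $\Phi$ of a small ball about $\xi$ in $\fl^*$ is a Hamiltonian
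$L$-manifold, and $K \times_L S_\xi$ is an open subset of $M$
\cite{gs1}.  Let $V_\xi$ be a small invariant neighborhood of $C_\xi$
in $S_\xi \cap M^\xi$.  It is symplectic, and $(\Phi,\xi) = |\xi|^2$ on
it.  Choose an invariant compatible complex structure on the normal
bundle of $V_\xi$ in $S_\xi$.  This bundle splits as $\nu_+ \oplus
\nu_-$, where $\xi$ has eigenvalues in $\pm i \R_{>0}$ on $\nu_\pm$.
Put
$$ \nu'_\xi = \nu_+ \oplus \ol{\nu_-}, \qquad \varepsilon_\xi = (-1)^{\on{rank}_\C \nu_-} ,$$
so that $\varepsilon_\xi$ is a locally constant function.  On the total
space of $\nu'_\xi$ let $\omega'_L$ be the sum of the pull-back of
$\omega_L|_{V_\xi}$ and $d_L \beta_{\nu'_\xi}$, for an invariant
unitary connection.  It is non-degenerate on a neighborhood $U_\xi$ of
the zero section.  Its moment map $\Phi'$ satisfies
\begin{equation} \label{flip}
(\Phi' - \xi, \xi) = \tfrac12 \on{Im} \langle v, \xi v \rangle \ge 0 ,
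\end{equation}
with equality only if $v = 0$.  Thus $U_\xi$, with moment map $\Phi' -
\xi$, is a Hamiltonian $L$-manifold with compact zero level $C_\xi$.
Section \ref{compact} gives, for each type $\fh$ of the $L$-action on
$C_\xi$, a compactified stratum with its normal bundle and blow-down,
which we denote by
$$ \ti N_{\xi,\fh} \to \ti C_{\xi,\fh} \stackrel{\psi}{\longrightarrow} C_\xi \subset M .$$
For $\xi = 0$, $U_\xi$ is just a neighborhood of $\Phi^{-1}(0)$ in $M$,
and $\varepsilon_\xi = 1$.

\section{Localization for the norm-square of the moment map}

The goal of this section is the following.

\begin{theorem} \label{main}
Let $K$ be a compact connected Lie group, $M$ a Hamiltonian
$K$-manifold with proper moment map, $\eta \in \Omega_K(M)$ closed, and
$h \in C_0^\infty(\fk^*)$ invariant.  Then
\begin{equation} \label{formula}
(\mu_{M,K}(\eta), h) = \sum_{\xi \in \Xi(M)} \ \sum_{\fh} \ \FP
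\int_{[\ti C_{\xi,\fh}/K_\xi]} \frac{ \psi^*( \varepsilon_\xi \,
e^{\omega_K} \eta) \ \widehat{h_\xi} }{ \Eul_t(\ti N_{\xi,\fh}) } ,
\end{equation}
where $\fh$ runs over the finitely many conjugacy classes of
infinitesimal stabilizers of $K_\xi$ on $C_\xi$.  All the finite parts
exist, and the inner sum vanishes for all but finitely many $\xi$.
\end{theorem}

\noindent Here $\widehat{h_\xi}$ is the Fourier transform on
$\fk_\xi^*$, and $\psi^* \omega_K = \psi^* \omega + 2\pi i (\xi,X)$.  By
Theorem \ref{indep}, no term depends on the choices made in Section
\ref{kirwan}.

\subsection{Witten's deformation}

Let $D$ be a relatively compact invariant open subset of a possibly
degenerate Hamiltonian $K$-manifold $M$, and let $\eta$ be closed.  For
an invariant one-form $\alpha$ define $\phi_\alpha$ by
$(\phi_\alpha,X) = \alpha(X_M)$.  Call $\alpha$ {\em admissible} if
$\phi_\alpha$ has no zeros on $\partial D$.  In that case the image of
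$\partial D$ under $\Phi + s \phi_\alpha$ leaves every compact set as $s
\to \infty$.  By Lemma \ref{stokes}
$$ (\mu_{D,\alpha}(\omega_K,\eta),h) := \lim_{s \to \infty}
(\mu_D(\omega_K + s \, d_K \alpha, \eta), h) $$
exists, and is attained for large $s$.  By the same lemma it depends
only on the cohomology classes of $\omega_K$ and $\eta$ near $\ol D$ and
on the admissible homotopy class of $\alpha$.  It does not change if
$D$ is replaced by a smaller open set containing all the zeros of
$\phi_\alpha$ in $D$.

Choose an invariant metric $g$, and for equivariant $\Psi : M \to \fk$
let $\alpha_\Psi = g(\Psi_M, \cdot)$.  Then
\begin{equation} \label{pos}
(\phi_{\alpha_\Psi}, \Psi) = g(\Psi_M,\Psi_M) ,
\end{equation}
so $\phi_{\alpha_\Psi}$ and $\Psi_M$ have the same zeros.  For $\Psi =
\Phi$ it follows that $|\Phi + s \phi_{\alpha_\Phi}| \ge |\Phi|$ for $s
\ge 0$.  If $\alpha_\Phi$ is admissible, then
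$\mu_{D,\alpha_\Phi}(\omega_K,\eta)$ therefore vanishes on the ball
$|\lambda| < \inf_D |\Phi|$, and by Lemma \ref{stokes}
\begin{equation} \label{germ}
\mu_{D,\alpha_\Phi}(\omega_K,\eta) = \mu_D(\omega_K,\eta)
\quad \text{on the ball } |\lambda| < \min_{\partial D} |\Phi| .
\end{equation}

\begin{lemma} \label{cone}
Suppose that $Z = \Phi^{-1}(0)$ is compact, and let $D$ be a
sufficiently small neighborhood of $Z$.
\begin{enumerate}
\item $\Phi_M$ has no zeros in $\ol D - Z$.
\item If $\alpha$ is admissible and $\eta$ is closed of degree $2k$ then
$$ \mu_{D,\alpha}(\omega_K,\eta) = \sum_{j \ge 0} \frac{1}{j!} \,
\mu_{D,\alpha}(0,\omega_K^j \eta) .$$
The sum is finite, and its $j$-th term has weight $k + j - n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $m$ lie in a convex slice at $z \in Z$, and suppose that $X =
\Phi(m)$ fixes $m$.  Then $X$ fixes the segment from $z$ to $m$, so
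$(\Phi,X)$ is constant on it.  Hence $|X|^2 = (\Phi(z),X) = 0$.

(b) The restriction of $\omega_K$ to an orbit in $Z$ is zero, so
$\omega_K$ is exact on a tubular neighborhood of the orbit.  Using
cutoff functions we find invariant one-forms $\alpha_1,\ldots,\alpha_J$
such that every point of $Z$ has a neighborhood on which some $\omega_K
- d_K \alpha_i$ vanishes.  The product of these forms vanishes near $Z$,
so $\omega_K^J$ is exact near $\ol D$.  For fixed large $s$ consider
$$ \varphi(u) = (\mu_D(u \, \omega_K + s \, d_K \alpha, \eta), h), \qquad u \in [0,1] .$$
The $j$-th derivative of $\varphi$ is obtained by replacing $\eta$ with
$\omega_K^j \eta$, and vanishes for $j \ge J$ by Lemma \ref{stokes}.
The formula is the Taylor expansion of $\varphi$ at $0$.  The weights
are given by \eqref{scale}.
\end{proof}

For $Z$ compact and $D$ small define
$$ \mu^0_M(\eta) := \mu_{D,\alpha_\Phi}(\omega_K,\eta), \qquad
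\sigma_M(\eta) := \mu_{D,\alpha_\Phi}(0,\eta) .$$
By Lemma \ref{cone} and \eqref{germ}, $\mu_M^0(\eta)$ is the unique
conical distribution with the same germ at $0$ as
$\mu_D(\omega_K,\eta)$, and
\begin{equation} \label{taylor}
\mu_M^0(\eta) = \sum_{j \ge 0} \sigma_M(\omega_K^j \eta)/j! .
\end{equation}
If $\eta$ has degree $2k$ then $\sigma_M(\eta)$ is the component of
$\mu_M^0(\eta)$ of weight $k - n$, and all other components have higher
weight.

\subsection{The model distributions}

Let $C$, $N$, $Y$ be as in Section \ref{model}, with $\dim Y = 2n$.  For
$\eta \in \Omega_K(C)$ closed and $a > 0$ let
$$ b_a(\eta) := \mu_{\{ r < a \}}(d_K \beta, p^* \eta) .$$
If $h$ is a Schwartz function, the form $\int_\fk e^{d_K \beta} p^*\eta
\, \hat h \, dX$ decreases rapidly in $\zeta$ and grows at most
polynomially in $v$, by \eqref{modelmom}.  In particular $b_a(\eta)$ is
tempered.

\begin{proposition} \label{ball}
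Let $\eta$ have degree $2k$.  There is a distribution
$\sigma_{C,N}(\eta)$ of weight $k - n$ with the following properties.
\begin{enumerate}
\item For every $a > 0$, near $0$ the distribution $b_a(\eta)$ is the
sum of $\sigma_{C,N}(\eta)$ and finitely many distributions of higher
weight.
\item For every invariant Schwartz function $h$,
$$ (\sigma_{C,N}(\eta), h) = \FP \int_{[C/K]} \frac{\eta \, \hat h}{\Eul_t(N)} .$$
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Form the cut
$$ \ol Y = \{ (y,z) \in Y \times \C \ : \ r(y) + \pi |z|^2 = 1 \} / U(1) .$$
The circle acts freely here, so $\ol Y$ is a manifold.  It contains $\{
r < 1 \}$ as an open set of full measure, $p$ extends to it, and $d_K
\beta$ extends to a closed equivariant two-form $\tau$ with proper
moment map.  Thus $b_1(\eta) = \mu_{\ol Y}(\tau,p^*\eta)$.  By
\eqref{taylor} this agrees near $0$ with a finite sum $\sum_{j \ge 0}
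\sigma_j$, where $\sigma_j$ has weight $k + j - n$.  Put
$\sigma_{C,N}(\eta) = \sigma_0$.

The map $(x,\zeta,v) \mapsto (x,a\zeta,\sqrt a \, v)$ takes $\{ r < 1
\}$ to $\{ r < a \}$ and pulls $\beta$ back to $a \beta$.  By
\eqref{scale}
\begin{equation} \label{poly}
(b_a(\eta),h) = a^{n-k} (b_1(\eta), h(a \, \cdot)) = \sum_j a^j (\sigma_j,h) + \Delta(a) ,
\end{equation}
where
$$ \Delta(a) = a^{n-k} \Big( b_1(\eta) - \sum_j \sigma_j, \ h(a \, \cdot) \Big) .$$
For fixed $a$, $\Delta(a) = 0$ if $h$ is supported close enough to $0$.
This proves (a).

(b) Now fix a Schwartz function $h$.  The distribution $b_1(\eta) - \sum
\sigma_j$ is tempered and vanishes near $0$, so $\Delta(a)$ decreases
rapidly as $a \to \infty$.  It is bounded as $a \to 0$, because
$(b_a(\eta),h)$ is.  Hence $\Delta$ is integrable.  Multiply
\eqref{poly} by $t e^{-ta}$ and integrate over $a > 0$.  Since
$\int_r^\infty t e^{-ta} da = e^{-tr}$, we obtain
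\begin{equation} \label{laplace}
\int_Y e^{-tr} \int_\fk e^{d_K \beta} p^* \eta \, \hat h \, dX =
\sum_j j! \, t^{-j} (\sigma_j,h) + O(t) .
\end{equation}
The finite part of the right-hand side is $(\sigma_0,h)$.

It remains to compute the left-hand side for invariant $h$.  By
\eqref{gauss}, integrating over the fibers of $N$ leaves the integral
over the total space of $\fm$ of
$$ \int_\fk e^{(d\zeta,\theta) + (\zeta, d\theta + 2\pi i X)} \gamma(X) \, dX,
\qquad \gamma = \eta \, \hat h / \Eul_t(N) .$$
This form is invariant, so it suffices to compute it over a point $x \in
C^H$.  Use a local orthonormal frame of $\fm$.  The fiber differentials
$d\zeta_j$ occur only in $(d\zeta,\theta)$, so the terms of top fiber
degree contain the factor $\prod_j d\zeta_j \wedge \theta_j$.  The
remaining factors may therefore be replaced by their horizontal parts.
The horizontal space at $x$ is tangent to $C^H$, so $d\theta$ is
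replaced by the $\fq$-valued curvature $\Omega$ of $C^H$.  Write $X = X'
+ X''$ with $X' \in \fh$ and $X'' \in \fm_x$.  Fourier inversion gives
$$ \int_{\fm_x} \int_{\fm_x} \int_\fh e^{2\pi i (\zeta, X'' - \frac{i}{2\pi} \Omega)}
\gamma(X' + X'')_{\hor} \, dX' dX'' d\zeta = \kappa(\gamma_H) .$$
Finally, the integral of $\prod_j \theta_j$ over the orbit of $x$ is
$\Vol(K/H)/\#(K_x/H)$.  So the left-hand side of \eqref{laplace} is
$\int_{[C/K]} \gamma$, as defined in \eqref{stack}.
\end{proof}

\subsection{The blow-up formula}

Let $U$ be a Hamiltonian $K$-manifold with compact zero level, and
$\psi : \ti U \to U$ the blow-up of Section \ref{cut}, with center $C$
and symplectic normal bundle $N$.  We extend $\sigma_{C,N}$ linearly to
forms of mixed degree.

\begin{theorem} \label{blowup}
For any closed $\eta \in \Omega_K(U)$,
$$ \sigma_U(\eta) = \sigma_{\ti U}(\psi^* \eta) + \sigma_{C,N}(\eta|_C) .$$
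\end{theorem}

\begin{proof}
We may assume that $\eta$ has degree $2k$.  All three terms depend only
on its cohomology class.  A neighborhood of $B$ retracts equivariantly
onto $C$, so we may also assume that $\eta = p^*(\eta|_C)$ on $B$.  Since
$p \circ \psi = p$ on $B$ and $\psi$ is the identity elsewhere, $\psi^*
\eta = \eta$ on $\ti U - E = U - \{ r \le a \}$.  The equivariant
symplectic forms $\ti\omega_K$ and $\omega_K$ also agree there, and on
$B$ we have $e^{\omega_K} = e^{d_K \beta} p^* e^{\omega_C}$.  Splitting
the integral over $U$ along $\{ r = a \}$ gives
$$ \mu_U(\omega_K,\eta) = \mu_{\ti U}(\ti\omega_K,\psi^* \eta) + b_a(e^{\omega_C} \eta|_C) $$
on the ball $|\lambda| < \rho$.  Near $0$ each of the three
distributions is conical.  By \eqref{taylor} and Proposition \ref{ball}
(a), their components of weight $k - n$ are the three terms in the
statement.
\end{proof}

\begin{corollary} \label{local}
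Let $K$ be compact, $U$ a Hamiltonian $K$-manifold with compact zero
level, and $\eta$ closed.  For every invariant Schwartz function $h$,
$$ (\mu_U^0(\eta), h) = \sum_\fh \FP \int_{[\ti Z_\fh/K]}
\frac{\psi^*(e^{\omega} \eta) \, \hat h}{\Eul_t(\ti N_\fh)} .$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{blowup} at each stage of the desingularization.  At
the end the zero level is empty and $\sigma$ vanishes, so
$$ \sigma_U(\eta) = \sum_\fh \sigma_{\ti Z_\fh, \ti N_\fh}(\psi^* \eta) .$$
Substitute this into \eqref{taylor} and use Proposition \ref{ball} (b).
\end{proof}

\subsection{The limit distributions}

We now prove Theorem \ref{main}.  Choose pairwise disjoint small
invariant neighborhoods $D_\xi$ of the sets $K C_\xi$, and let $\mu_\xi
= \mu_{D_\xi,\alpha_\Phi}(\omega_K,\eta)$.  This does not change when
$D_\xi$ shrinks, so it vanishes on the ball $|\lambda| < |\xi|$.  Apply
\eqref{germ} with $D$ the inverse image under $\Phi$ of a large ball
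whose boundary misses $\Xi(M)$.  This gives the locally finite sum
$$ \mu_{M,K}(\eta) = \sum_{\xi \in \Xi(M)} \mu_\xi .$$
We must show that $(\mu_\xi,h)$ is the inner sum in \eqref{formula}.

Let $L = K_\xi$, and take $D_\xi = K \times_L D'$ with $D'$ a small
neighborhood of $C_\xi$ in $S_\xi$.  The forms $\omega_K$ and $\eta$ are
cohomologous to the forms induced from their restrictions to $S_\xi$.
The moment maps of $\alpha_\Phi$ and $\Ind(\alpha_\Phi|_{S_\xi})$ both
pair with $\Phi$ to give $g(\Phi_M,\Phi_M)$, so the linear homotopy
between these one-forms is admissible.  By Lemma \ref{ind}
$$ (\mu_\xi,h) = (\mu_{D',\alpha_\Phi}(\omega_L,\eta), h_\xi) .$$

Use an invariant tubular neighborhood of $V_\xi$ to identify a
neighborhood of $\ol{D'}$ with an open subset of $U_\xi$.  This changes
the orientation by $\varepsilon_\xi$.  The forms $\omega_L$ and
$\omega'_L$ agree on $V_\xi$, so they are cohomologous.  Let
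$$ \Psi_u = (1-u) \Phi + u \Phi', \qquad u \in [0,1] .$$
We claim that the zeros in $\ol{D'}$ of the vector field of $\Psi_u$ lie
in $C_\xi$.  Let $(x,v)$ be a zero and $X = \Psi_u(x,v)$.  Then $X$ fixes
$x$, and $A(X)v = 0$.  Since $D'$ is small, $X$ is close to $\xi$, and so
$A(X)$ is invertible.  Hence $v = 0$ and $X = \Phi(x)$.  Thus $x$ is a
critical point of $|\Phi|^2$, which proves the claim.  By \eqref{pos} the
forms $\alpha_{\Psi_u}$ are admissible, and so
\begin{equation} \label{flipped}
\mu_{D',\alpha_\Phi}(\omega_L,\eta) = \mu_{D',\alpha_{\Phi'}}(\omega'_L, \varepsilon_\xi \eta) ,
\end{equation}
where on the right $D'$ has the orientation of $U_\xi$.

On $\partial D'$ we have $\Phi' \neq \xi$, so $|\Phi'| > |\xi|$ there by
\eqref{flip}.  By \eqref{germ}, the right-hand side of \eqref{flipped}
agrees near $\xi$ with $\mu_{D'}(\omega'_L,\varepsilon_\xi \eta)$.  Its
translate by $-\xi$ is conical, by Lemma \ref{cone} (b) for the moment
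map $\Phi' - \xi$.  This translate is therefore
$\mu^0_{U_\xi}(\varepsilon_\xi \eta)$, and
$$ (\mu_\xi,h) = (\mu^0_{U_\xi}(\varepsilon_\xi \eta), h_\xi(\xi + \cdot)) .$$
The Fourier transform of $h_\xi(\xi + \cdot)$ is $e^{2\pi i (\xi,X)}
\widehat{h_\xi}$, and $\omega' = \omega$ on $C_\xi$.  Corollary
\ref{local} for the group $L$ now gives the inner sum in
\eqref{formula}.  Theorem \ref{main} is proved. \qed

\subsection{Further comments}

\begin{enumerate}
\item Suppose that $C_\xi$ lies in the principal stratum of $V_\xi$.
Then each component of $C_\xi$ is already a compact stratum, with
normal bundle $\nu'_\xi$.  The moment map $\Phi_Y$ of the model is
proper, and the finite part is an ordinary limit.  This is the case
treated in \cite[Theorem 6.1]{wo}.

\item By Section \ref{compact}, each integral in \eqref{formula} is an
absolutely convergent integral over a stratum of $C_\xi/K_\xi$ itself.
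The integrand is built from the reduced symplectic form and from
Chern-Weil forms of bundles on the stratum.  The blow-ups serve only to
select the connections, namely those which extend to $\ti
C_{\xi,\fh}$.  Some such condition is necessary, as the example in
Section \ref{square} shows.
\end{enumerate}

\section{Witten's integral}

In this section $M$ is compact of dimension $2n$, $K$ is connected, and
$\eta$ is closed of degree $2k$.  First we remove the Liouville form
from \eqref{formula}.

\begin{corollary}
For invariant $h \in C_0^\infty(\fk^*)$,
$$ \int_\fk \hat h(X) \int_M \eta(X) \, dX = \sum_{\xi \in \Xi(M)} \sum_\fh \FP
\int_{[\ti C_{\xi,\fh}/K_\xi]} \frac{\psi^*(\varepsilon_\xi \eta) \ \widehat{h_\xi}}
{\Eul_t(\ti N_{\xi,\fh})} .$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $c^{n-k} h(c \, \cdot)$.  By \eqref{scale},
the left-hand side of \eqref{formula} becomes
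$(\mu_M(c\,\omega_K,\eta),h)$.  The polynomial $\Vol_{K_\xi}^K$ is
homogeneous of degree $\frac12 \dim K/K_\xi$, so the term for
$(\xi,\fh)$ becomes
$$ \sum_j \frac{c^j}{j!} \left( \sigma_{\ti C_{\xi,\fh}, \ti N_{\xi,\fh}}
(\psi^*(\varepsilon_\xi \omega^j \eta)), \ h_\xi(c \xi + \cdot) \right) .$$
Let $c \to 0$.
\end{proof}

Witten's integral \cite{wi} is
$$ W(\eps) = \int_\fk e^{-\pi \eps |X|^2} \int_M e^{\omega_K} \eta \, dX .$$
Let $Z = \Phi^{-1}(0)$, and let $d = n - \dim K$ be half the expected
dimension of $Z/K$.

\begin{corollary} \label{witten}
There is a constant $c > 0$ such that, as $\eps \to 0$,
$$ W(\eps) = \sum_\fh \ \sum_{0 \le 2j \le \dim Z_\fh/K} c_{\fh,j} \,
\eps^{(d - k - j)/2} + O(e^{-c/\eps}) ,$$
where
$$ c_{\fh,j} = \frac{1}{j!} \FP \int_{[\ti Z_\fh/K]}
\frac{\psi^*(\omega^j \eta) \, e^{-\pi |X|^2}}{\Eul_t(\ti N_\fh)} .$$
If $\dim Z_\fh/K < 2d - 2k$ for every non-zero $\fh$ that occurs, then
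$$ \lim_{\eps \to 0} W(\eps) = \Vol(K) \int_{\ti Z_{\{0\}}/K} \kappa(\psi^*(e^\omega \eta)) ,$$
an intersection pairing on Kirwan's partial desingularization of $Z/K$,
with orbits weighted as in \eqref{stack}.
\end{corollary}

\begin{proof}
$W(\eps)$ is the pairing of $\mu_{M,K}(\eta)$ with $h_\eps(\lambda) =
\eps^{-\dim K/2} e^{-\pi |\lambda|^2/\eps}$.  The difference
$\mu_{M,K}(\eta) - \mu_M^0(\eta)$ is tempered and vanishes near $0$, so
its pairing with $h_\eps$ is $O(e^{-c/\eps})$.  In Corollary
\ref{local}, the term containing $\omega^j$ is a distribution of weight
$k + j - n$.  It vanishes if $2j > \dim Z_\fh/K$, since $\psi^* \omega$ is
basic.  This gives the expansion.  Under the last hypothesis, the
strata with $\fh \neq 0$ contribute only positive powers of $\eps$.  For
$\fh = 0$ the normal bundle is zero, and the contribution is $\Vol(K)$
times the integral of $\kappa(\psi^*(e^\omega \eta) e^{-\pi \eps
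|X|^2})$, a polynomial in $\eps$.
\end{proof}

In particular, for $\eta = 1$ a stratum of dimension $2d - 2l$ first
affects $W(\eps)$ at order $\eps^{l/2}$ or later.

\section{Examples}

We take $\eta = 1$, and describe invariant distributions by their
densities with respect to Lebesgue measure.

\subsection{$U(1)$ acting on $\PP^1 \times \PP^1$}

Let $\fk = \R$ with $\exp X = e^{2\pi i X}$, and let each factor have
moment image $[-\frac12,\frac12]$.  The zero level contains two fixed
points, each with weights $1$ and $-1$.  At these points $\Eul_t = t^2 +
4\pi^2 X^2$, whose inverse is the Fourier transform of
$$ w_t(\lambda) = \frac{e^{-t|\lambda|}}{2t} = \frac{1}{2t} - \frac{|\lambda|}{2}
+ \frac{t \lambda^2}{4} - \cdots .$$
So each contributes $-|\lambda|/2$.  The open stratum has area one, and
$\kappa(X)$ integrates to zero over it by the symmetry $\lambda \mapsto
-\lambda$.  The total is $1 - |\lambda|$, which is the
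Duistermaat-Heckman density for $|\lambda| \le 1$.

\subsection{The square of the previous example}
\label{square}

Let $U(1)^2$ act on $(\PP^1 \times \PP^1)^2$, with coordinates $x,y$ on
$\fk^*$.  The quotient of the zero level has four strata of dimension
zero, four of dimension two, and one open stratum.  Each point
contributes
$$ \FP w_t(x) w_t(y) = (|x| + |y|)^2/8 .$$
Consider a two-dimensional stratum fixed by the first circle.  Its
normal bundle $N$ is trivial, but blowing up its two ends gives $\ti N =
N \otimes \mathcal{O}(-E)$.  At each end $E$ meets the quotient in one
orbifold point of order two, so $c_1(\mathcal{O}(-E))$ has degree $-1$.
Twisting replaces $t$ by $t + c_1(\mathcal{O}(-E))$, and the
contribution is
$$ \FP \left( w_t(x) - \partial_t w_t(x) \right) = -|x|/2 - x^2/4 .$$
The open stratum contributes $1$, since the classes $\kappa(X_i)$ are
pulled back from the desingularized factors, where they vanish.  The
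total is
$$ 1 - |x| - |y| - \frac{x^2 + y^2}{2} + \frac{(|x| + |y|)^2}{2} = (1 - |x|)(1 - |y|) ,$$
as it should be.  Using the trivial extension of $N$ in place of $\ti
N$ would give a wrong answer.

\subsection{$SO(3)$ acting on four spheres}

Let $\fk = \R^3$, with $\exp X$ a rotation through the angle $|X|$, and
let $M$ be the product of four coadjoint orbits of radius one.  The
quotient $Z/K$ is the space of equilateral quadrilaterals.  Its open
stratum has area $4\pi$, and $\Vol(K) = 8\pi^2$, so this stratum
contributes $32 \pi^3$.

There are three collinear quadrilaterals.  Each has $H = SO(2)$,
$\Vol(K/H) = 4\pi$, and $\Eul_t = t^2 + X^2$.  Taking $\fh$ to be the
third coordinate axis,
$$ \FP \int_\R \frac{e^{-2\pi i \lambda_3 X}}{t^2 + X^2} \, dX =
\FP \frac{\pi}{t} e^{-2\pi t |\lambda_3|} = -2\pi^2 |\lambda_3| .$$
The average of $|\lambda_3|$ over a sphere is $|\lambda|/2$, so each
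contributes $-4\pi^3 |\lambda|$.  Adding the four critical orbits with
$|\xi| = 2$ and the one with $|\xi| = 4$ gives
$$ \mu_{M,K}(1) = 4\pi^3 \left( 8 - 3|\lambda| +
\frac{4 (|\lambda| - 2)_+^2 - (|\lambda| - 4)_+^2}{|\lambda|} \right) .$$
This vanishes for $|\lambda| \ge 4$.  It is $(4\pi)^4$ times the
classical density of a sum of four random unit vectors.

\appendix

\section{Independence of the choices}

Meinrenken and Sjamaar \cite[Section 4.2]{ms} show that the partial
desingularization is unique up to deformation.  Here we adapt their
argument to the individual terms of our formula.

\begin{theorem} \label{indep}
Each term in \eqref{formula} is independent of the choices made in
Section \ref{kirwan}.
\end{theorem}

\begin{proof}
By a {\em family} we mean a $K$-manifold $\cU$ with an invariant
submersion to $[0,1]$ and smoothly varying Hamiltonian structures on
the fibers $U_s$, such that the union $\cZ$ of the zero levels is
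compact.  Call it {\em equisingular} if, for all $z \in \cZ$ and $X \in
\fk_z$, the function $(\Phi,X)$ vanishes near $z$ on the zero set of
$X_\cU$.  A family of Hamiltonian structures on a fixed manifold with a
fixed zero level is equisingular, because $(\Phi,X)$ is locally
constant on the zero set of $X$ in each fiber.  Any two choices for
$U_\xi$ are joined by such a family for the group $K_\xi$.  It
therefore suffices to prove the following.  If $\cU$ is equisingular
and $\eta \in \Omega_K(\cU)$ is closed, then for each $\fh$ the
distributions $\sigma_{\ti Z_\fh, \ti N_\fh}(\psi^* \eta)$ for $U_0$ and
$U_1$ are equal, whatever blow-ups are used at the two ends.  We argue
by induction on the maximal dimension of a stabilizer in $\cZ$.

Let $\fh$ have this maximal dimension, and let $\cC \subset \cZ$ be the
compact set of points of type $\fh$.  On $\cU^H$ the moment map takes
values in $\fh \oplus \fq$, and its $\fh$-component vanishes near $\cZ$
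by equisingularity.  Near $\cZ$ its $\fq$-component is a moment map for
a locally free action of $R/H$ on each symplectic manifold $U_s^H$, and
so is a submersion on each of them.  Hence $\cC \to [0,1]$ is a proper
submersion, with fibers $C_s$, and the symplectic normal bundles form a
bundle over $\cC$.  By Stokes' theorem on $\cC/K$, the integrals in
Proposition \ref{ball} (b) at $s = 0$ and $s = 1$ agree for every $t >
0$.  This proves the claim for $\fh$.

Next we join the two given blow-ups by a family.  The complex
structures and connections chosen at the ends extend over $\cC$, and
give models $Y_s$.  Consider the symplectic isomorphisms $TY_s \to
TU_s$ along $C_s$ which induce the identity on $TC_s$ and on $N$.  At
each point they form a torsor under a unipotent group, so the
isomorphisms given at the ends extend to a smooth equivariant family.
By the tubular neighborhood theorem these are the derivatives of a
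family of equivariant embeddings which has the given germs at the ends.
Moser's argument, with $s$ as a parameter, makes the embeddings
symplectic without changing those that already were.  For small $a$ we
obtain a family of blow-ups $\ti\cU$, with a blow-down to $\cU$.

This family is equisingular.  Away from $E$ that is inherited from
$\cU$.  If $X$ fixes a point of the zero level in $E$, then by the proof
of Lemma \ref{strata} it acts by zero on the corresponding line in $N$.
The eigenvalues of $X$ on $N$ are locally constant on its zero set in
$\cC$, so $Xv = 0$ at all nearby fixed points $(x,\zeta,v)$.  At these
points $(\Phi_Y,X) = 0$ by \eqref{modelmom}.

Varying only $a$ and $\chi$ gives an equisingular family in the same
way, which joins the given blow-ups at the ends to blow-ups with small
$a$.  The maximal stabilizer dimension in all these families is smaller
than in $\cU$.  The inductive hypothesis proves the claim for the
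remaining types.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dir}
B.~Delarue, L.~Ioos, and P.~Ramacher.
\newblock A Riemann-Roch formula for singular reductions by circle actions.
\newblock arXiv:2302.09894.

\bibitem{dr}
B.~Delarue (K\"uster) and P.~Ramacher.
\newblock Asymptotic expansion of generalized Witten integrals for
Hamiltonian circle actions.
\newblock arXiv:1910.04752.

\bibitem{gs1}
V.~Guillemin and S.~Sternberg.
\newblock {\em Symplectic Techniques in Physics}.
\newblock Cambridge University Press, Cambridge, 1984.

\bibitem{gs2}
V.~Guillemin and S.~Sternberg.
\newblock {\em Supersymmetry and Equivariant de Rham Theory}.
\newblock Springer-Verlag, Berlin, 1999.

\bibitem{hk}
M.~Harada and Y.~Karshon.
\newblock Localization for equivariant cohomology with varying polarization.
\newblock arXiv:1012.3727.

\bibitem{ho}
L.~H\"ormander.
\newblock {\em The Analysis of Linear Partial Differential Operators I}.
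\newblock Springer-Verlag, Berlin, 1983.

\bibitem{jkkw}
L.~C. Jeffrey, Y.-H. Kiem, F.~C. Kirwan, and J.~Woolf.
\newblock Cohomology pairings on singular quotients in geometric invariant theory.
\newblock {\em Transform. Groups}, 8:217--259, 2003.

\bibitem{jk}
L.~C. Jeffrey and F.~C. Kirwan.
\newblock Localization for nonabelian group actions.
\newblock {\em Topology}, 34:291--327, 1995.

\bibitem{ki1}
F.~C. Kirwan.
\newblock {\em Cohomology of Quotients in Symplectic and Algebraic Geometry}.
\newblock Princeton Univ. Press, Princeton, 1984.

\bibitem{ki2}
F.~C. Kirwan.
\newblock Partial desingularisations of quotients of nonsingular varieties
and their Betti numbers.
\newblock {\em Ann. of Math. (2)}, 122:41--85, 1985.

\bibitem{le}
E.~Lerman.
\newblock Symplectic cuts.
\newblock {\em Math. Res. Lett.}, 2:247--258, 1995.

\bibitem{lo}
Y.~Loizides.
\newblock Norm-square localization for Hamiltonian $LG$-spaces.
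\newblock {\em J. Geom. Phys.}, 114:420--449, 2017.

\bibitem{ma}
C.-M. Marle.
\newblock Sous-vari\'et\'es de rang constant d'une vari\'et\'e symplectique.
\newblock {\em Ast\'erisque}, 107--108:69--86, 1983.

\bibitem{me}
E.~Meinrenken.
\newblock Symplectic surgery and the Spin$^{\rm c}$-Dirac operator.
\newblock {\em Adv. Math.}, 134:240--277, 1998.

\bibitem{ms}
E.~Meinrenken and R.~Sjamaar.
\newblock Singular reduction and quantization.
\newblock {\em Topology}, 38:699--762, 1999.

\bibitem{pa1}
P.-E. Paradan.
\newblock Formules de localisation en cohomologie \'equivariante.
\newblock {\em Compositio Math.}, 117:243--293, 1999.

\bibitem{pa2}
P.-E. Paradan.
\newblock The moment map and equivariant cohomology with generalized coefficients.
\newblock {\em Topology}, 39:401--444, 2000.

\bibitem{pw}
E.~Prato and S.~Wu.
\newblock Duistermaat-Heckman measures in a non-compact setting.
\newblock {\em Compositio Math.}, 94:113--128, 1994.

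\bibitem{ra}
P.~Ramacher.
\newblock Singular equivariant asymptotics and the momentum map.  Residue
formulae in equivariant cohomology.
\newblock arXiv:1310.1687.

\bibitem{sl}
R.~Sjamaar and E.~Lerman.
\newblock Stratified symplectic spaces and reduction.
\newblock {\em Ann. of Math. (2)}, 134:375--422, 1991.

\bibitem{wi}
E.~Witten.
\newblock Two-dimensional gauge theories revisited.
\newblock {\em J. Geom. Phys.}, 9:303--368, 1992.

\bibitem{wo}
C.~T. Woodward.
\newblock Localization for the norm-square of the moment map and the
two-dimensional Yang-Mills integral.
\newblock {\em J. Symplectic Geom.}, 3:17--54, 2005.

\end{thebibliography}

\end{document}
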